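# Hydraulic jumps as limits of dispersive flows. The viscous Serre–Green–Naghdi model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the initial value problem for the one-dimensional Serre–Green–Naghdi system with viscosity $\epsilon$ and dispersion $\delta$, for data of arbitrary size. When the viscosity does not vanish at zero depth, smooth solutions are shown to exist globally for all $\epsilon,\delta>0$. For the degenerate Saint-Venant viscosity, we construct global weak solutions under the condition $\delta\le c\,\epsilon^4$, where $c$ depends only on the energy. Under the same condition, a subsequence of solutions converges strongly, for all times, to a finite energy solution of the Saint-Venant system. No pointwise bound is assumed, and the limit may contain hydraulic jumps and dry regions. If $\delta=o(\epsilon^4)$ and the data are well prepared, the limit satisfies the local energy inequality. The proof rests on an effective velocity built from the tangential velocity at the free surface. A *long-wave condition*, which the effective energy itself propagates, makes the associated dissipation coercive and bounds the non-hydrostatic pressure.

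## 1. Introduction and outline

### 1.1 Saint-Venant system of shallow water flows

The **Saint-Venant system** for the depth $h\ge0$ and the velocity $u$ of a fluid layer over a flat bottom reads
$$
h_t+(hu)_x=0,\qquad (hu)_t+\big(hu^2+\tfrac12h^2\big)_x=0,\qquad t\ge 0,\ x\in\mathbb R. \tag{1.1}
$$
Its shocks model bores and hydraulic jumps. Following Rayleigh [22], they conserve mass and momentum and lose energy:
$$
\big(\tfrac12hu^2+\tfrac12h^2\big)_t+\big(\tfrac12hu^3+h^2u\big)_x\le0 . \tag{1.2}
$$
A real bore is smooth and often oscillatory. Its structure results from a competition between dissipation and the dispersion caused by vertical acceleration (Benjamin and Lighthill [2]). Our purpose is to derive (1.1)–(1.2), for general data and beyond shock formation, from the standard fully nonlinear model containing both effects.

System (1.1) is the isentropic Euler system with exponent $2$. Bounded solutions are provided by the compensated compactness theory of DiPerna [9] and Lions, Perthame, and Souganidis [19]. The theory of solutions with only finite energy is due to LeFloch and Westdickenberg [17] and Chen and Perepelitsa [7].

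We write $A\lesssim B$ for $A\le CB$. In Section 2 all constants are absolute. A dot denotes the material derivative $\partial_t+u\partial_x$.

### 1.2 Serre–Green–Naghdi system for viscous-dispersive flows

We consider the **viscous Serre–Green–Naghdi (SGN) system** [24, 13]
$$
\begin{aligned}
&h_t+(hu)_x=0,\\
&(hu)_t+\big(hu^2+\tfrac12h^2+\Sigma\big)_x=\epsilon\,\big(\mu(h)u_x\big)_x,\qquad \mu(h):=h+\sigma ,
\end{aligned} \tag{1.3}
$$
with $(h,u)\to(1,0)$ at infinity. The **non-hydrostatic pressure** is
$$
\Sigma:=\delta h^2\ddot h=-\delta\big((h^3u_x)_t+(h^3uu_x)_x+h^3u_x^2\big). \tag{1.4}
$$
Here $\epsilon,\delta>0$ and $\sigma\ge0$. The choice $\sigma=0$ is the Saint-Venant viscosity of Gerbeau and Perthame [11]. Data are called *smooth* if $(h_0-1,u_0)\in H^n(\mathbb R)$ for all $n$ and $\inf h_0>0$. A solution is *smooth* if $h>0$ and $(h-1,u)$ is $C^1$ in time with values in every $H^n(\mathbb R)$.

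Define the **effective velocity**
$$
w:=u+Y+\epsilon\,\frac{\mu(h)}{h^2}h_x,\qquad Y:=-\frac\delta h\,(h^3u_x)_x .
$$
The **physical**, **dispersive**, and **effective energies** are
$$
\begin{aligned}
E&:=\tfrac12\int\big(hu^2+(h-1)^2+\delta h^3u_x^2\big)\,dx,\\
E^\flat&:=\tfrac12\int\big(hY^2+\delta h^3u_x^2+\delta h^2h_x^2\big)\,dx,\\
\widetilde E&:=\tfrac12\int\big(hw^2+(h-1)^2+\delta h^2h_x^2\big)\,dx .
\end{aligned}
$$
Their dissipations are
$$
D_1:=\epsilon\int\mu\,u_x^2\,dx,\qquad D_2:=\epsilon\delta\int\mu\,(\partial_x\dot h)^2\,dx,\qquad D_3:=\epsilon\int\frac\mu h\,h_x^2\,dx .
$$
We set $M:=E+E^\flat+\widetilde E$ and $D:=D_1+D_2+D_3$.

**Theorem 1.1 (Global smooth solutions).** *Let $\epsilon,\delta,\sigma>0$ be arbitrary. For any smooth data, system (1.3) has a unique smooth solution on $[0,+\infty)\times\mathbb R$.*

Uniform estimates require a relation between the parameters. Given a bound $M(0)\le M_0$, we call it the **tame dispersion condition**:
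$$
\text{(TD)}\qquad \delta\,(1+M_0)^2\le c_0\,\epsilon^4,\qquad 0<\epsilon\le1,\qquad 0\le\sigma\le1 .
$$
The constant $c_0>0$ is absolute and is fixed in Section 3.2.

**Theorem 1.2 (Finite energy solutions to the SGN system).** *Consider smooth data with $M(0)\le M_0$, and assume (TD).*

*(i) If $\sigma>0$, the solution of Theorem 1.1 satisfies*
$$
M(t)+\frac12\int_0^tD(s)\,ds\le M(0),\qquad t\ge0 . \tag{1.5}
$$

*(ii) If $\sigma=0$, the solutions in (i) converge, along a sequence $\sigma\to0$, to a global weak solution in the sense of Definition 3.2. It satisfies (1.5) for almost every $t$, the terms involving $u$ or derivatives being integrated over $\{h>0\}$.*

For the inviscid SGN system, local existence and the justification from the water wave equations are due to Li [18] and Alvarez-Samaniego and Lannes [1]. With surface tension, Guelmame [14] constructed global weak solutions of small energy. For the viscous system, Kazerani [15] proved global existence near a constant state. We know of no earlier global result for (1.3) with large data.

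### 1.3 The zero viscosity–dispersion limit

When $\delta=0$, the limit $\epsilon\to0$ was established by Chen and Perepelitsa [7, 8]. Germain and LeFloch [12] included a Korteweg capillarity term, whose stress depends only on the density and its space derivatives. The stress (1.4) is of a different type: it contains the acceleration, it depends nonlocally on $(h,u)$, and the physical energy gives no control of $h_x$.

For dispersion of this type, Schonbek [23] treated the scalar BBM–Burgers equation under the condition $\delta=O(\epsilon^4)$. For shallow water systems, the results known to us concern traveling waves. See Brudvik-Lindner, Mitsotakis, and Tzavaras [6] and Bolbot, Mitsotakis, and Tzavaras [3] for the Peregrine system, and [4] for a dissipative modification of the SGN system. The next theorem deals with the Cauchy problem.

**Theorem 1.3 (The zero viscosity–dispersion limit).** *Let $\delta=\delta(\epsilon)$ and $\sigma=\sigma(\epsilon)$ satisfy (TD). Consider smooth data with $M^\epsilon(0)\le M_0$, such that $(h^\epsilon_0,h^\epsilon_0u^\epsilon_0)\to(h_0,m_0)$ in $L^1_{\rm loc}$ as $\epsilon\to0$. Let $(h^\epsilon,u^\epsilon)$ be the solutions of Theorem 1.2.*

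*(i) Along a subsequence, $(h^\epsilon,h^\epsilon u^\epsilon)$ converges almost everywhere and in $L^1_{\rm loc}([0,+\infty)\times\mathbb R)$ to a weak solution $(h,hu)$ of (1.1) with data $(h_0,m_0)$. For almost every $t$,*
$$
\tfrac12\int\big(hu^2+(h-1)^2\big)(t,x)\,dx\le\liminf_{\epsilon\to0}E^\epsilon(0).
$$

*(ii) If in addition $\delta=o(\epsilon^4)$ and $E^{\flat,\epsilon}(0)\to0$, the limit satisfies (1.2) in the sense of distributions on $(0,+\infty)\times\mathbb R$.*

Every finite energy datum for (1.1) can be reached in this way. Indeed, for a fixed smooth datum, $E^\flat(0)\to0$ as $\epsilon,\delta\to0$, while $E(0)$ and $\widetilde E(0)$ tend to the Saint-Venant energy. For a general datum, approximate $h_0-1$ and $\sqrt{h_0}\,u_0$ in $L^2$ by smooth data and take a diagonal sequence.

Viscosity and dispersion are in balance when $\delta\sim\epsilon^2$. We reach this scaling only conditionally, for solutions obeying the pointwise bounds of a viscous shock layer.

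**Theorem 1.4 (The critical scaling).** *Let $0<\epsilon,\sigma\le1$ and consider data as in Theorem 1.3. Suppose that the smooth solutions satisfy $h^\epsilon+\epsilon|h^\epsilon_x|+\epsilon|u^\epsilon_x|\le L$ everywhere, for some $L\ge1$. Then Theorem 1.3(i) holds with (TD) replaced by $\delta L^3\le\kappa_0^2\epsilon^2$, where $\kappa_0$ is an absolute constant. Part (ii) holds if $\delta=o(\epsilon^2)$ and $E^{\flat,\epsilon}(0)\to0$.*

We do not know whether these pointwise bounds can be removed, nor whether the solutions of Theorem 1.2(ii) remain smooth.

### 1.4 Outline of the method

**1. Effective velocity.** For $\delta=0$, the function $w$ is the effective velocity of Bresch and Desjardins [5]. For $\epsilon=0$, it is the tangential velocity at the free surface, whose conservation law is studied by Gavrilyuk, Kalisch, and Khorsand [10]. The resulting balance laws contain cubic and quartic remainders with no sign.

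**2. Long-wave condition.** The remainders are absorbed by $D$ when the flow varies slowly over the dispersive length $\sqrt\delta\,h$. An interpolation inequality shows that $M$ enforces this property under (TD).

**3. Non-hydrostatic pressure.** A weighted elliptic estimate bounds $\Sigma$ in the same norm as the viscous stress. The use of an effective energy to dominate a dispersive stress, within a finite energy compactness argument, is a technique of [12].

**4. Passage to the limit.** We prove the higher integrability estimates of [17, 20, 7] and apply the reduction theorem of [7]. Inequality (1.2) is obtained from convex entropies that approximate the energy with a logarithmically slow cut-off.

Section 2 contains the first three steps. Theorems 1.1 and 1.2 are proved in Section 3, and Theorems 1.3 and 1.4 in Section 4.

## 2. Balance laws and the long-wave condition

Throughout this section, $(h,u)$ is a smooth solution.

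### 2.1 Formulation in Lagrangian coordinates

Introduce the mass coordinate $y$ by $dy=h\,dx-hu\,dt$. In these coordinates $\partial_t$ is the material derivative. Set
$$
z:=h_t,\qquad p:=\tfrac12h^2,\qquad \nu:=\mu/h=1+\sigma/h .
$$
Note that $\nu\ge1$ and $h\nu'=1-\nu$. System (1.3) becomes
$$
u_y=-\frac z{h^2},\qquad u_t+P_y=0,\qquad P=S+\Sigma,\quad S:=p+\epsilon\nu z,\quad \Sigma=\delta h^2z_t . \tag{2.1}
$$
Eliminating $u$ gives $P_{yy}=z_t/h^2-2z^2/h^3$, that is,
$$
\frac{\Sigma}{\delta h^4}-\Sigma_{yy}=S_{yy}+\frac{2z^2}{h^3}. \tag{2.2}
$$

In the rest of this section, integrals and norms are taken with respect to $dy$. We use the notation
$$
a:=hz_y,\qquad b:=zh_y,\qquad e:=\frac{(h-1)^2}{2h},\qquad k:=u+Y .
$$
Then $Y=\delta(h^2z)_y=\delta h(a+2b)$ and $w=k+\epsilon\nu h_y$. Since $\int uY=\delta\int z^2$, we have
$$
E=\int\big(\tfrac12u^2+e+\tfrac\delta2z^2\big),\qquad
E+E^\flat=\int\big(\tfrac12k^2+e+\tfrac\delta2h^3h_y^2\big),\qquad
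\widetilde E=\int\big(\tfrac12w^2+e+\tfrac\delta2h^3h_y^2\big),
$$
$$
D_1=\epsilon\int\frac{\nu z^2}{h^2},\qquad D_2=\epsilon\delta\int\nu a^2,\qquad D_3=\epsilon\int\nu h\,h_y^2 .
$$

### 2.2 Balance laws for the three energies

**Proposition 2.1 (Energy identities).** *One has*
$$
\begin{aligned}
\frac{dE}{dt}+D_1&=0,\\
\frac{dE^\flat}{dt}+D_2&=R-\epsilon\delta\int\big((1+\nu)ab+2(1-\nu)b^2\big),\\
\frac{d\widetilde E}{dt}+D_3&=R+2\epsilon\delta\int\nu\,b\,(2a+b),
\end{aligned} \tag{2.3}
$$
*where*
$$
R:=\int\delta hz\,\Big(\frac{2z^2}{h^2}-\frac12hh_y^2+2\delta(a+2b)(2a+b)\Big).
$$

*Proof.* Since $e'=(p-\frac12)/h^2$, the first identity follows from $\frac d{dt}\int\frac12u^2=-\int(P-\frac12)z/h^2$.

Set $F:=-p_y+2\delta(hz^2)_y$. By (2.1),
$$
k_t=F-\epsilon(\nu z)_y,\qquad w_t=F .
$$
Using $(hz^2)_y=z(2a+b)$, we compute
$$
\int uF=-\frac d{dt}\int e+2\delta\int\frac{z^3}h,
$$
$$
\int YF=-\frac d{dt}\int\frac\delta2h^3h_y^2-\frac\delta2\int h^2zh_y^2+2\delta^2\int hz(a+2b)(2a+b).
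$$
Hence $\int kF=R-\frac d{dt}\int(e+\frac\delta2h^3h_y^2)$. Next, $h(\nu z)_y=\nu a+(1-\nu)b$, so that
$$
\epsilon\int k(\nu z)_y=D_1+\epsilon\delta\int(a+2b)\big(\nu a+(1-\nu)b\big),
$$
$$
\epsilon\int\nu h_yF=-D_3+2\epsilon\delta\int\nu b(2a+b).
$$
Multiplying the equation for $w$ by $w$ gives the third identity. Multiplying the equation for $k$ by $k$ and subtracting the first identity gives the second. ∎

### 2.3 The long-wave condition

Let $0<\kappa\le1$. We say that the **long-wave condition** holds at a given time if
$$
\text{(LW)}_\kappa\qquad
\begin{cases}
\ \delta h|z|\le\kappa\epsilon,\qquad \delta h^3\le\kappa^2\epsilon^2,\\[4pt]
\ \displaystyle\int f^2h_y^2\le\kappa^2\int\Big(\frac{f^2}{\delta h^2}+h^2f_y^2\Big)\quad\text{for all } f\in H^1(\mathbb R).
\end{cases}
$$
In Eulerian variables, the first inequality reads $\delta h^2|u_x|\le\kappa\epsilon$. The last one holds, for instance, if $\delta h_x^2\le\kappa^2$.

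**Proposition 2.2 (Coercivity of the dissipation).** *There is an absolute constant $\kappa_0\in(0,\frac1{12}]$ such that $\text{(LW)}_\kappa$ with $\kappa\le\kappa_0$ implies*
$$
\frac{dM}{dt}+\frac12D\le0,\qquad \frac{dE^\flat}{dt}+D_2\lesssim\kappa D .
$$

*Proof.* Let $B:=\epsilon\delta\int\nu b^2$. For $f=\sqrt\nu\,z$ we have $hf_y=\sqrt\nu\,\big(a+\frac{1-\nu}{2\nu}b\big)$, so $h^2f_y^2\le2\nu a^2+\frac12\nu b^2$. The last inequality in $\text{(LW)}_\kappa$ gives $B\le\kappa^2(D_1+2D_2+\frac12B)$, whence
$$
B\le4\kappa^2D . \tag{2.4}
$$
The first inequality in $\text{(LW)}_\kappa$ and $\nu\ge1$ give $|R|\lesssim\kappa(D+B)$. The other remainders in (2.3) are $\lesssim(D_2B)^{1/2}+B$. Thus every right-hand side in (2.3) is $O(\kappa D)$, and it suffices to choose $\kappa_0$ small. ∎

### 2.4 Control of the non-hydrostatic pressure

**Proposition 2.3 (Weighted elliptic estimate).** *If $\text{(LW)}_\kappa$ holds with $\kappa\le\kappa_0$, then*
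$$
\int_{\mathbb R}\frac{\Sigma^2}{\epsilon\mu(h)}\,dx\lesssim D_2+\kappa^2D .
$$

*Proof.* **1. Multiplier identity.** Let $\omega:=h^2/\nu$, so that $|\omega_y|\le3h|h_y|/\nu$. Set
$$
X_0^2:=\int\frac{\Sigma^2}{\delta\nu h^2},\quad X_1^2:=\int\frac{h^2\Sigma_y^2}\nu,\quad J^2:=\int\frac{\Sigma^2h_y^2}\nu,\quad G^2:=\int\frac{h^2S_y^2}\nu,
$$
and $X^2:=X_0^2+X_1^2$. Multiplying (2.2) by $\omega\Sigma$ and integrating by parts, we obtain
$$
X^2\le3JX_1+G(X_1+3J)+2X_0\Big(\delta\int\frac{z^4}\nu\Big)^{1/2}.
$$
Condition $\text{(LW)}_\kappa$ with $f=\Sigma/\sqrt\nu$ gives $J^2\le\kappa^2(X_0^2+2X_1^2+\frac12J^2)$, so $J\le2\kappa X$. Since $\kappa\le\frac1{12}$, it follows that
$$
X^2\lesssim G^2+\delta\int z^4/\nu .
$$

**2. Comparison with the dissipation.** The quantity to be estimated equals $(\delta/\epsilon)X_0^2$. Since $hS_y=h^2h_y+\epsilon(\nu a+(1-\nu)b)$,
$$
\frac\delta\epsilon G^2\lesssim\frac{\delta\|h\|_\infty^3}{\epsilon^2}D_3+D_2+B,\qquad
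\frac{\delta^2}\epsilon\int\frac{z^4}\nu\le\frac{\delta^2\|hz\|_\infty^2}{\epsilon^2}D_1 .
$$
We conclude by $\text{(LW)}_\kappa$ and (2.4). ∎

### 2.5 Application of interpolation inequalities

**Lemma 2.4 (The energy implies the long-wave condition).** *Suppose that $\epsilon\le1$ and that $M\le\Lambda$ at some time, with $\Lambda\ge1$. Then*
$$
\|h\|_\infty^{3/2}\lesssim\Lambda/\epsilon . \tag{2.5}
$$
*If moreover $\lambda:=\sqrt\delta\,\Lambda/\epsilon^2\le1$, the inequalities in $\text{(LW)}_\kappa$ hold with $\kappa=C_1\sqrt\lambda$, where $C_1$ is absolute.*

*Proof.* The definitions of the energies give
$$
\epsilon\|\nu h_y\|_2=\|w-k\|_2\le2\sqrt\Lambda,\qquad \|Y\|_2^2\le2\Lambda,\qquad \delta\|z\|_2^2\le2\Lambda . \tag{2.6}
$$

**1. The depth.** On $\{h>2\}$ we have $h\le8e$. Therefore
$$
\|h\|_\infty^{3/2}\lesssim1+\int_{\{h>2\}}h^{1/2}|h_y|\lesssim\Lambda/\epsilon .
$$
This is (2.5), and it gives $\delta h^3\lesssim\lambda^2\epsilon^2$.

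**2. The integral inequality.** For $f\in H^1(\mathbb R)$,
$$
\|f\|_\infty^2\le\int|f||f_y|\le\frac{\sqrt\delta}2\int\Big(\frac{f^2}{\delta h^2}+h^2f_y^2\Big).
$$
Multiplying by $\|h_y\|_2^2\le4\Lambda/\epsilon^2$ gives the last inequality in $\text{(LW)}_\kappa$, with constant $2\lambda$.

**3. The strain rate.** The function $g:=hz$ satisfies $g_y=Y/(\delta h)-zh_y$. Hence
$$
\|g\|_\infty^2\le\int|g||g_y|\le\delta^{-1}\|z\|_2\|Y\|_2+\|g\|_\infty\|z\|_2\|h_y\|_2 .
$$
By (2.6), $\|g\|_\infty^2\lesssim\Lambda\delta^{-3/2}+\Lambda^2/(\delta\epsilon^2)$. This means $(\delta\|g\|_\infty/\epsilon)^2\lesssim\lambda+\lambda^2$. ∎

## 3. Finite energy solutions to the Serre–Green–Naghdi system

### 3.1 Existence theory without dry regions ($\sigma>0$)

Here constants may depend on $\epsilon,\delta,\sigma$, the data, and $T$. We first bound the time integral of the total stress along particle paths, a device which goes back to Kazhikhov and Shelukhin [16].

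**Lemma 3.1 (Bounded impulse).** *Let $\sigma>0$ and consider a smooth solution on $[0,T)$, with $T<+\infty$. There is a constant $I$ such that*
$$
\Big|\int_s^tP(t',y)\,dt'\Big|\le I\qquad\text{for all }y\in\mathbb R,\ 0\le s\le t<T .
$$

*Proof.* By the first identity in (2.3), $z$ is bounded in $L^\infty_tL^2(dy)$. Hence so is $h-1$, which means that $\int h(h-1)^2dx\le C$. Together with the energy identity, this gives
$$
\sup_{t,x_0}\int_{x_0}^{x_0+1}\big(h^3+hu^2+h^3u_x^2\big)\,dx\le C,\qquad \int_0^T\!\!\int(1+h)\,u_x^2\,dx\,dt\le C . \tag{3.1}
$$
Let $x=\gamma(t)$ be a particle path. Fix $\varphi\in C_c^\infty(0,1)$ with integral one, and set $\chi(s):=\int_s^\infty\varphi$. Below, $\chi,\varphi,\varphi'$ are evaluated at $x-\gamma(t)$. The momentum equation gives
$$
P(t,\gamma)=\frac d{dt}\int_\gamma^\infty\chi\,hu\,dx+\int\varphi\,\big(hu(u-\gamma')+\tfrac12h^2-\epsilon\mu u_x+\Sigma\big)\,dx .
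$$
By (1.4),
$$
\int\varphi\Sigma\,dx=-\delta\frac d{dt}\int\varphi h^3u_x\,dx+\delta\int\varphi'(u-\gamma')h^3u_x\,dx-\delta\int\varphi h^3u_x^2\,dx .
$$
On $[\gamma,\gamma+1]$ we have $|u-\gamma'|\le\|u_x\|_{L^2(dx)}$. So, by (3.1) and the Cauchy–Schwarz inequality, the two differentiated integrals are bounded, and all other terms are bounded in $L^1(0,T)$. The bounds do not depend on the path. ∎

*Proof of Theorem 1.1.* **1. Local existence and continuation.** Equation (2.2) is equivalent to
$$
P-\delta h^4P_{yy}=Q,\qquad Q:=S+2\delta hz^2 .
$$
After division by $\delta h^4$, the Lax–Milgram theorem and elliptic regularity determine $P-\frac12\in H^n$ as a locally Lipschitz function of $(h-1,z)\in H^n\times H^n$, for $n\ge1$ and $\inf h>0$. Thus
$$
h_t=z,\qquad \delta z_t=\frac P{h^2}-\frac12-\frac{\epsilon\nu z}{h^2} \tag{3.2}
$$
is an ordinary differential equation in $H^n\times H^n$. Solve it with $z(0)=-h_0^2\,\partial_yu_0$ and set $u:=u_0-\int_0^tP_y$. Then $\partial_t(u_y+z/h^2)=0$, so (2.1) holds. Conversely, every smooth solution solves (3.2), which gives uniqueness.

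Suppose that $h+h^{-1}+|z|\le K$. The maximum principle and the $L^2$ estimate bound $P-\frac12$ by $Q-\frac12$ in $L^\infty$ and in $L^2$. The Moser inequalities, applied to $P_{yy}=(P-Q)/(\delta h^4)$, and interpolation then give
$$
\|P-\tfrac12\|_{H^n}\le C(K,n)\,\|(h-1,z)\|_{H^n}.
$$
By Gronwall's lemma, the solution continues in every $H^n$ as long as $h+h^{-1}+|z|$ is bounded. We now prove this bound on any finite interval of existence $[0,T)$, uniformly in $y$.

**2. Monotone phases.** Fix $y$. Suppose that $z$ does not change sign on $[s,t]$ and that $h\ge m>0$ there. Then $h^{-2}$ is monotone, so the second mean value theorem and Lemma 3.1 give $|\int_s^tPh^{-2}|\le Im^{-2}$. The viscous term in (3.2) decreases $|z|$. Therefore
$$
\delta|z(t)|\le\delta|z(s)|+Im^{-2}+T/2 . \tag{3.3}
$$
We always apply this with $s$ the last zero of $z$ before $t$, or with $s=0$ if there is none. Let $m_*:=\inf h_0\le1$. If $z(t)<0$ and $h(t)\ge m_*$, then $h\ge m_*$ on $[s,t]$, and hence $|z(t)|\le C$.

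**3. Lower bound on the depth.** The function $Z:=\epsilon(h+\sigma\ln h)+\delta h^2z$ satisfies
$$
Z_t=P-\tfrac12h^2+2\delta hz^2\ge P-\tfrac12h^2 .
$$
Suppose that the minimum of $h(\cdot,y)$ over some interval $[0,t_1]$ is less than $m_*$ and is attained at time $t$. Then $z(t)\le0$. Let $s<t$ be the last time before $t$ at which $h=m_*$. Then $z(s)\le0$, so $Z(s)\ge-C$ by Step 2. Since $h\le1$ on $[s,t]$,
$$
\epsilon\big(h(t)+\sigma\ln h(t)\big)\ge Z(t)\ge Z(s)-I-T/2\ge-C .
$$
As $\sigma>0$, this gives a uniform lower bound $h\ge m>0$.

**4. Conclusion.** With this value of $m$, inequality (3.3) bounds $|z|$ at all times. Integrating in time bounds $h$. ∎

### 3.2 Uniform estimates

*Proof of Theorem 1.2(i).* Choose $c_0\le\frac12$ so that $C_1(2c_0)^{1/4}\le\kappa_0$. For later use, we only assume (TD) with $2c_0$ in place of $c_0$.

Let $\Lambda:=1+M_0$. As long as $M(t)\le\Lambda$, Lemma 2.4 gives $\text{(LW)}_\kappa$ with
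$$
\kappa=C_1\big(\delta\Lambda^2/\epsilon^4\big)^{1/4}\le\kappa_0 . \tag{3.4}
$$
Proposition 2.2 then gives (1.5), and in particular $M(t)\le M_0<\Lambda$. By continuity, both $\text{(LW)}_\kappa$ and (1.5) hold for all times. ∎

### 3.3 Existence theory allowing dry regions ($\sigma=0$)

We return to Eulerian coordinates.

**Definition 3.2.** A **weak solution** of (1.3) with $\sigma=0$ consists of a continuous function $h\ge0$ and a function $u$ on $\{h>0\}$, with $u,u_x$ locally square integrable on that set. The functions
$$
hu,\quad hu^2,\quad hu_x,\quad h^3u_x,\quad h^3uu_x,\quad h^3u_x^2, \tag{3.5}
$$
extended by zero to $\{h=0\}$, are required to be locally integrable. Equations (1.3)–(1.4), together with the initial conditions, must hold in the sense of distributions.

*Proof of Theorem 1.2(ii).* Fix $\epsilon,\delta$ and the data. The quantity $M(0)$ is continuous in $\sigma$, so Section 3.2 applies for all small $\sigma>0$. The bounds below are uniform in $\sigma$.

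**1. Depth and momentum.** By (2.5) and (2.6), $h$ is bounded and $(\sqrt h)_x$ is bounded in $L^\infty_tL^2_x$. Also, $h_t$ is bounded in $L^\infty_tH^{-1}_x$. Hence a subsequence of $h$ converges locally uniformly.

The identity $(hu)_x=hu_x+2(\sqrt h)_x\sqrt h\,u$ bounds $hu$ locally in $L^2_tW^{1,1}_x$. The momentum equation and Proposition 2.3 bound $(hu)_t$ locally in $L^2_tW^{-1,1}_x$. By the Aubin–Lions lemma, a subsequence of $hu$ converges in $L^2_{\rm loc}$.

**2. The wet region.** On a compact rectangle where the limit depth is positive, $u$ converges in $L^2$. The bounds on $E$ and $E^\flat$ control $h^3u_x$ in $L^\infty_tH^1_x$, and hence control $u$ in $L^\infty_tH^2_x$ on this rectangle. By interpolation $u_x$ converges in $L^2$. So the functions (3.5) converge in $L^1$ there.

**3. The dry region.** The functions $hu^2$ and $hu_x^2$ are bounded in $L^1_{\rm loc}$, and so is $h|u|^3$ by Proposition 4.2 below. Moreover $hu^2=h^{1/3}(h|u|^3)^{2/3}$. On the part of a compact set where $h\le\eta\le1$, each function in (3.5) therefore has $L^1$ norm at most $C\eta^{1/3}$. Thus these functions converge in $L^1_{\rm loc}$ to their extensions by zero.

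Finally, $\|\sigma u_x\|_{L^2_{t,x}}^2\le C\sigma\to0$, and we can pass to the limit in (1.3)–(1.4). Inequality (1.5) follows by weak lower semicontinuity on compact subsets of the wet region. ∎

## 4. Finite energy solutions to the Saint-Venant system

In Sections 4.1–4.3 we consider global smooth solutions with $0<\epsilon,\sigma\le1$ and $M(0)\le M_0$, which satisfy $\text{(LW)}_\kappa$ at all times for some $\kappa\le\kappa_0$. Constants may depend on $M_0$, on $T$, and on test functions, but not on $\epsilon,\delta,\sigma$.

Set $\tau:=\Sigma-\epsilon\mu u_x$, so that the momentum equation reads
$$
(hu)_t+(hu^2+\tfrac12h^2)_x=-\tau_x .
$$
Propositions 2.2 and 2.3 give
$$
\sup_{t\ge0}\int\big(hu^2+(h-1)^2\big)dx+\iint\Big(\epsilon\mu u_x^2+\epsilon\mu\frac{h_x^2}h+\frac{\tau^2}{\epsilon\mu}\Big)dx\,dt\le C, \tag{4.1}
$$
$$
\iint\frac{\Sigma^2}{\epsilon\mu}\,dx\,dt\le C\big(E^\flat(0)+\kappa\big). \tag{4.2}
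$$
By (2.5) we have $\epsilon\mu\le C\epsilon^{1/3}$, so that
$$
\|\tau\|_{L^2(\mathbb R_+\times\mathbb R)}\le C\epsilon^{1/6}. \tag{4.3}
$$

### 4.1 Higher integrability property for the depth

**Proposition 4.1.** *For every $T>0$ and every compact $K\subset\mathbb R$, one has $\int_0^T\!\int_Kh^3\,dx\,dt\le C$.*

*Proof.* Let $0\le\zeta\in C_c^\infty(\mathbb R)$ equal one on $K$, and set $\Phi:=\int_{-\infty}^x\zeta h$. Then $\Phi_t=-\zeta hu+\int_{-\infty}^x\zeta'hu$. The terms $\zeta^2h^2u^2$ cancel in the following identity:
$$
\int\zeta^2h\big(\tfrac12h^2+\tau\big)=\frac d{dt}\int\zeta\Phi hu-\int\zeta'\Phi\big(hu^2+\tfrac12h^2+\tau\big)-\int\zeta hu\int_{-\infty}^x\zeta'hu .
$$
By (4.1), $\Phi$ is bounded. After integration in time, the right-hand side and the term $\iint\zeta^2h\tau$ are bounded by (4.1) and (4.3). ∎

### 4.2 Higher integrability property for the velocity

Let $\varpi(s):=\frac2\pi\sqrt{1-s^2}$ on $[-1,1]$. The weak entropy pairs of (1.1) are [20]
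$$
\eta^\psi=h\int_{-1}^1\psi(u+2\sqrt h\,s)\,\varpi\,ds,\qquad
q^\psi=h\int_{-1}^1(u+\sqrt h\,s)\,\psi(u+2\sqrt h\,s)\,\varpi\,ds .
$$
The choice $\psi(\xi)=\xi^2/2$ gives the pair in (1.2). Let
$$
\beta(h,u):=\int_{-1}^1\psi'(u+2\sqrt h\,s)\,\varpi\,ds
$$
be the derivative of $\eta^\psi$ with respect to the momentum. Our solutions satisfy
$$
\eta^\psi_t+q^\psi_x=-(\beta\tau)_x+\tau\,\partial_x\beta . \tag{4.4}
$$
If $\psi'$ is Lipschitz, then $|\beta_u|+\sqrt h\,|\beta_h|\le2\|\psi''\|_\infty$. Hence (4.1) gives
$$
\iint|\tau\,\partial_x\beta|\,dx\,dt\le C\|\psi''\|_\infty . \tag{4.5}
$$

**Proposition 4.2.** *For every $T>0$ and every compact $K\subset\mathbb R$, one has $\int_0^T\!\int_Kh|u|^3\,dx\,dt\le C$.*

*Proof.* **1. Choice of entropy.** As in [20, 7], take $\psi=\xi|\xi|/2$. Then $\eta^\psi(h,0)=0$, $\partial_u\eta^\psi=h\beta$, and $\beta(h,0)=\beta_0\sqrt h$ for a constant $\beta_0$. Since $|\beta_u|\le1$, the function $\widetilde\eta:=\eta^\psi-\beta_0hu$ satisfies
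$$
|\widetilde\eta|\le\tfrac12hu^2+\beta_0h|u|\,|\sqrt h-1|\lesssim hu^2+(h-1)^2 .
$$
Its flux is $\widetilde q:=q^\psi-\beta_0(hu^2+\frac12h^2)$. Distinguishing the cases $|u|\ge4\sqrt h$ and $|u|<4\sqrt h$, we find $q^\psi\ge c\,h|u|^3-Ch^{5/2}$ with $c>0$.

**2. Integration of the balance law.** Take $\zeta$ as above and set $\Theta:=\int_{-\infty}^x\zeta$. By (4.4),
$$
\int\zeta\widetilde q=\frac d{dt}\int\Theta\widetilde\eta+\Theta(+\infty)\,\widetilde q(1,0)-\int\zeta(\beta-\beta_0)\tau-\int\Theta\,\tau\,\partial_x\beta .
$$
In view of (4.1), (4.5), and Proposition 4.1, it remains to bound $\iint\zeta|\beta-\beta_0||\tau|$. We have $|\beta-\beta_0|\lesssim1+\sqrt h+|u|$, and the first two terms are handled by (4.3). For the last one, (4.1) gives
$$
\Big(\iint\zeta|u||\tau|\Big)^2\le C\epsilon\iint\zeta^2(h+\sigma)u^2 .
$$

The set $\{h<\frac12\}$ has bounded measure. So a fixed, long enough interval containing $\operatorname{supp}\zeta$ contains at each time a set of measure one where $h\ge\frac12$, and hence a point where $|u|\le C$. It follows that $u^2\le C+C\int u_x^2\,dx$ on $\operatorname{supp}\zeta$. Since $\epsilon\sigma\iint u_x^2\le C$, the proof is complete. ∎

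### 4.3 Compactness of the entropy dissipation

**Proposition 4.3.** *For $\psi\in C_c^2(\mathbb R)$, the distributions $\eta^\psi_t+q^\psi_x$ form a precompact sequence in $H^{-1}_{\rm loc}$ as $\epsilon\to0$.*

*Proof.* Since $\beta$ is bounded, (4.3) shows that $(\beta\tau)_x\to0$ in $H^{-1}$. The other term in (4.4) is bounded in $L^1$ by (4.5).

The set of $s\in[-1,1]$ with $u+2\sqrt h\,s\in\operatorname{supp}\psi$ has length $\lesssim\min(1,h^{-1/2})$. Hence $|\eta^\psi|+|q^\psi|\lesssim h$, and the sequence is bounded in $W^{-1,3}_{\rm loc}$ by Proposition 4.1. Murat's lemma [21] gives the conclusion. ∎

We use the following compactness theorem. It is the case $\gamma=2$, $\rho=4h$, of the result proved in [7, Sections 5–7], which extends [17].

**Theorem 4.4 (Chen and Perepelitsa).** *Let $h^\epsilon\ge0$, and suppose that $(h^\epsilon)^3+h^\epsilon|u^\epsilon|^3$ is bounded in $L^1_{\rm loc}$. Suppose that $\partial_t\eta^\psi(h^\epsilon,u^\epsilon)+\partial_xq^\psi(h^\epsilon,u^\epsilon)$ is precompact in $H^{-1}_{\rm loc}$ for every $\psi\in C_c^2(\mathbb R)$. Then a subsequence of $(h^\epsilon,h^\epsilon u^\epsilon)$ converges almost everywhere.*

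### 4.4 Completion of the proof of Theorems 1.3 and 1.4

**1. Reduction to smooth solutions.** Suppose that $\sigma(\epsilon)=0$ in Theorem 1.3. By Section 3.3, we can replace the weak solution by a smooth one with the same data and a small $\sigma>0$. We choose $\sigma$ so that the two pairs $(h,hu)$ differ by at most $\epsilon$ in $L^1([0,\epsilon^{-1}]\times[-\epsilon^{-1},\epsilon^{-1}])$, and so that $1+M(0)\le\sqrt2\,(1+M_0)$. The values of $E(0)$ and $E^\flat(0)$ are unchanged. It therefore suffices to treat $\sigma>0$.

In Theorem 1.3, condition $\text{(LW)}_\kappa$ holds with $\kappa$ given by (3.4). In Theorem 1.4, it holds with $\kappa^2=\delta L^3/\epsilon^2$, by the remark following its definition. In both cases $\kappa\le\kappa_0$, and $\kappa\to0$ under the assumptions of part (ii).

**2. Strong convergence.** By Propositions 4.1–4.3 and Theorem 4.4, a subsequence of $(h^\epsilon,h^\epsilon u^\epsilon)$ converges almost everywhere. Let $h$ be the limit depth. On $\{h>0\}$, the velocities $u^\epsilon$ converge to a function $u$. We set $u=0$ elsewhere.

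We claim that
$$
F(h^\epsilon,u^\epsilon)\to F(h,u)\quad\text{in }L^1_{\rm loc} \tag{4.6}
$$
for every continuous $F$ with $|F|\lesssim h+h^2+hu^2$. Indeed, the identity $hu^2=h^{1/3}(h|u|^3)^{2/3}$ and Hölder's inequality show that this sequence is bounded in $L^{9/7}_{\rm loc}$. They also show that it tends to zero in $L^1_{\rm loc}$ on $\{h=0\}$. On $\{h>0\}$ it converges almost everywhere, and (4.6) follows.

By (4.3) and (4.6), the limit solves (1.1) with data $(h_0,m_0)$. The energy bound follows from the first identity in (2.3) and Fatou's lemma. This proves part (i).

**3. Approximation of the energy.** The energy flux is cubic in $u$, so (4.6) does not apply to it. Fix a smooth function $\theta:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. For $N\ge1$, define $\psi_N$ by
$$
\psi_N''(\xi)=\theta\big(N^{-1}\ln(1+\xi^2)\big),\qquad \psi_N(0)=\psi_N'(0)=0 .
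$$
Then $\psi_N'$ is bounded, $0\le\psi_N\le\xi^2/2$, and $\psi_N\to\xi^2/2$ pointwise.

The function $\ln(1+\xi^2)$ has bounded mean oscillation. Hence the mean oscillation of $\psi_N''$ on any interval is at most $C/N$. Since $\int s\,\varpi\,ds=0$, the function $\beta$ associated with $\psi_N$ satisfies
$$
0\le\beta_u\le1,\qquad \sqrt h\,|\beta_h|=\Big|\int_{-1}^1s\,\psi_N''(u+2\sqrt h\,s)\,\varpi\,ds\Big|\le\frac CN .
$$

**4. The local energy inequality.** Dropping the non-positive term $-\epsilon\mu\beta_uu_x^2$, we obtain
$$
\tau\,\partial_x\beta\le|\Sigma|\,|u_x|+\frac CN\,\frac{|\tau|\,|h_x|}{\sqrt h}.
$$
Under the assumptions of part (ii), the first term on the right tends to zero in $L^1$, by (4.1) and (4.2). The second has $L^1$ norm at most $C/N$, by (4.1).

For fixed $N$, we have $\beta\tau\to0$ in $L^2$, and (4.6) applies to $\eta^{\psi_N}$ and $q^{\psi_N}$. Letting $\epsilon\to0$ in (4.4) therefore gives
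$$
-\iint\big(\eta^{\psi_N}(h,u)\,\phi_t+q^{\psi_N}(h,u)\,\phi_x\big)\,dx\,dt\le\frac CN\|\phi\|_\infty
$$
for every non-negative $\phi\in C_c^\infty((0,+\infty)\times\mathbb R)$.

By Fatou's lemma, $h^3+h|u|^3$ is locally integrable. We may thus let $N\to+\infty$ by dominated convergence, which yields (1.2). ∎
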